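\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\CS}{{\rm CS}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\odd}{{\rm odd}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\hol}{hol}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem-intro}{Theorem}
\newtheorem{cor-intro}{Corollary}
\newtheorem{prop-intro}{Proposition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{\large\bf Operator Norms and the Homology Cobordism Invariant $\Gamma_Y$}
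\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The value of Daemi's invariant $\Gamma_Y$ at each integer is expressed through the norm of one linear map between finite dimensional vector spaces over the Novikov field. This gives a short proof that $\Gamma_Y$ is a non-decreasing homology cobordism invariant which determines the Fr{\o}yshov invariant. No equivariant Floer homology is used. The sharper inequalities for $\Gamma_Y$, including the one for negative definite cobordisms, follow with their original constants from a single compactness lemma.
\end{abstract}

\section{Introduction}

The Chern-Simons functional of an integral homology sphere $Y$ involves no metric, and instanton Floer theory \cite{Flo88} counts trajectories along which it decreases. Daemi \cite{Dae20} combined these facts with the work of Donaldson \cite{Don02} and Fr{\o}yshov \cite{Fro02} to define a function $\Gamma_Y:\Z\to[0,\infty]$, and proved that it is an invariant of homology cobordism. This article gives a simpler proof of that theorem and of its refinements. The Novikov field has a non-Archimedean absolute value, for which a map counting instantons of energy at least $E$ has norm at most $e^{-E}$. We observe that $e^{-\Gamma_Y(k)}$ is itself the norm of a linear map $p_k$, in the limit of small perturbations. The inequalities for $\Gamma_Y$ then come from taking norms in commutative triangles and squares.

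\subsection{Statement of Results}

All manifolds are smooth, connected and oriented. Throughout, $Y$ and $Y'$ are integral homology spheres, and a cobordism $W:Y\to Y'$ has boundary $-Y\sqcup Y'$. The results below are due to Daemi, and they are numbered as in the arXiv version of \cite{Dae20}. The main one is the following.

\begin{theorem-intro}\label{main}
\begin{itemize}
\item[(i)] For every integer $k$, we have $\Gamma_Y(k-1)\leq\Gamma_Y(k)$.
\item[(ii)] If $Y$ and $Y'$ are homology cobordant, then $\Gamma_Y=\Gamma_{Y'}$.
\end{itemize}
\end{theorem-intro}

The next two theorems are quantitative forms of (i) and (ii). The constants $\tau(Y)$, $\tau'(Y)$, $\eta(W)\in[0,\infty]$ are minimal energies of unperturbed instantons, and are recalled in Definition \ref{constants}. One calls $Y$ {\it $\SU(2)$-non-degenerate} if $H^1(Y;{\rm ad}_\alpha)=0$ for every flat $\SU(2)$-connection $\alpha$.

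\begin{theorem-intro}\label{gaps}
For $k>0$, we have $\Gamma_Y(k)\geq\tau(Y)>0$. If $Y$ is $\SU(2)$-non-degenerate, then $\tau'(Y)>0$ and $\Gamma_Y(k+1)\geq\Gamma_Y(k)+\tau'(Y)$ for $k>0$.
\end{theorem-intro}

\begin{theorem-intro}\label{definite}
Let $W:Y\to Y'$ satisfy $b_1(W)=b^+(W)=0$. With the convention $\infty-\eta(W)=\infty$, we have:
\[
\Gamma_{Y'}(k)\leq\Gamma_Y(k)-\eta(W)\quad(k>0),\qquad
\Gamma_{Y'}(k)\leq\max(\Gamma_Y(k)-\eta(W),0)\quad(k\leq0).
\]
If $\eta(W)=0$, then some representation $\pi_1(W)\to\SU(2)$ is irreducible on both $\pi_1(Y)$ and $\pi_1(Y')$.
\end{theorem-intro}

The same description of $\Gamma_Y$ relates it to Fr{\o}yshov's homomorphism $h$ and to the critical values of the Chern-Simons functional $\CS$.

\begin{theorem-intro}\label{h-thm}
The set of integers at which $\Gamma_Y$ is finite is $\{k\mid k\leq2h(Y)\}$.
\end{theorem-intro}

\begin{prop-intro}\label{values}
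Every finite positive value of $\Gamma_Y$ is congruent mod $\Z$ to $\CS(\alpha)$ for some irreducible flat connection $\alpha$.
\end{prop-intro}

We thereby recover Daemi's extension of a theorem of Taubes \cite{Tau87}.

\begin{cor-intro}\label{pi1}
If $\Gamma_Y\neq\Gamma_{S^3}$ and $W:Y\to Y'$ is a homology cobordism, then $\pi_1(Y)$ and $\pi_1(Y')$ have non-trivial images in $\pi_1(W)$.
\end{cor-intro}

The proof of Theorem \ref{main} in \cite{Dae20} builds three equivariant complexes, an exact triangle relating them, and a cobordism map for each. It checks that these maps are compatible up to homotopy, and later reduces the definition to homogeneous elements. For the analogous knot invariant, Daemi and Scaduto \cite{DS} use larger equivariant models, in which functoriality is formal. These are then compared with the small models, and perturbations are organized into enriched complexes. That approach is developed further with filtered special cycles in \cite{DISST}, and is adapted to a restricted class of homology spheres in \cite{ADHLP}. Nozaki, Sato and Taniguchi \cite{NST24} give a non-equivariant treatment of the single value $\Gamma_Y(1)=r_{-\infty}(-Y)$.

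Here the algebra for all $k$ consists of Lemmas \ref{shift} and \ref{cob}, and the only chain complex is Floer's. On the analytic side, \cite{Dae20} obtains the three constants from an exponential decay estimate on long necks and three limiting arguments. We replace these with Lemma \ref{chain}. It records only which component of the character variety a neck is close to, and so it needs no decay estimate.

Several ingredients come from earlier work. Daemi already points out that his definition, as opposed to his proof, can be written without equivariant complexes. The two inductions in Lemma \ref{cob} are chain level forms of \cite[Theorem 7]{Fro02}, and solving the second one gives the formulas for the maps $L$ and $\overline C_W$ of \cite{Dae20}. Floer complexes are treated as non-Archimedean normed spaces by Usher and Zhang \cite{UZ16}. Dividing a cylinder into regions of large and small curvature is classical \cite{Flo88,MMR94,Don02}, and neighborhoods of the components of the character variety are used to control perturbations in \cite{FS92,NST24}. What we add is the operator norm description of $\Gamma_Y$ and the shorter arguments built on it.

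\subsection{Outline of Contents}

Section \ref{review} states the identities of ordinary, unfiltered Floer theory that we quote, and bounds the norms of the maps in them. Section \ref{invariance} proves Theorems \ref{main} and \ref{h-thm} and Proposition \ref{values}. Section \ref{energy} proves Theorems \ref{gaps} and \ref{definite} and Corollary \ref{pi1}. We take only definitions and conventions from \cite{Dae20}. The estimates given there for Seifert fibered spaces and for fillings with non-diagonal intersection form are applications that we do not revisit.

\section{Background on Instanton Floer Theory}\label{review}

\subsection{The Floer Complex}

Fix a metric on $Y$, and let $\Theta$ be the trivial $\SU(2)$-connection. A holonomy perturbation $\pi$ determines a gauge invariant function $f_\pi$ of connections $B$ on $Y$, and a $2$-form $P_\pi(B)$, such that:
\begin{equation}\label{dCS}
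d(\CS+f_\pi)_B(b)=-\frac1{4\pi^2}\int_Y\tr\big(b\wedge(F(B)+P_\pi(B))\big).
\end{equation}
Both $|f_\pi(B)|$ and $\sup_Y|P_\pi(B)|$ are bounded, uniformly in $B$, by a constant times the norm of $\pi$. Write $A(t)$ for the restriction to $\{t\}\times Y$ of a connection $A$ on $\R\times Y$. The downward gradient flow of $\CS+f_\pi$ is the equation:
\begin{equation}\label{flow}
\big(F(A)+P_\pi(A(t))\big)^+=0.
\end{equation}
We call $\pi$ {\it $\epsilon$-admissible} if its norm is less than $\epsilon$, all critical points are non-degenerate, all of them except $\Theta$ are irreducible, and the moduli spaces of \eqref{flow} of index less than $8$ are regular. Such perturbations exist for every $\epsilon>0$. If $Y$ is $\SU(2)$-non-degenerate, they can be chosen so that the critical points are exactly the flat connections and $f_\pi$ vanishes near them. See \cite{Don02,KM11} for these facts. We always assume that $\epsilon$ is small. Constants implicit in $O(\epsilon)$ depend on the Riemannian manifolds and on $k$, but not on the perturbations or connections.

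A solution $A$ from $\alpha$ to $\beta$ has {\it topological energy}:
\begin{equation}\label{E-CS}
\cE(A):=\frac1{8\pi^2}\int\tr(F(A)\wedge F(A))\equiv\CS(\alpha)-\CS(\beta)\mod\Z.
\end{equation}
The energy and the index depend only on the homotopy class of the path, and $\cE-\frac18\ind$ depends only on its endpoints.

The space $\cR(Y)$ of flat connections modulo gauge is compact and has finitely many connected components. The functional $\CS$ is constant on each. One component is $\{\Theta\}$, and the others consist of irreducibles. If $\pi_\nu\to0$ and $\alpha_\nu\neq\Theta$ is a critical point for $\pi_\nu$, then:
\begin{equation}\label{crit}
\text{a subsequence of $\alpha_\nu$ converges, modulo gauge, to an irreducible flat connection.}
\end{equation}
Indeed, $F(\alpha_\nu)\to0$ uniformly, so Uhlenbeck's theorem \cite{Uhl82} gives a flat limit in $L^p_1$ for $p>3$. The critical point $\Theta$ is non-degenerate and remains critical under perturbation. By the implicit function theorem, it is the only critical point in a neighborhood independent of small $\pi$, so the limit is not $\Theta$.

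Let $\Lambda$ be the field of series $\sum q_i\lambda^{r_i}$ with $q_i\in\Q$ and real exponents $r_i$ increasing to $\infty$. Define:
\[
\Big|\sum q_i\lambda^{r_i}\Big|:=\max\{e^{-r_i}\mid q_i\neq0\},\qquad|0|:=0.
\]
Then $|ab|=|a||b|$ and $|a+b|\leq\max(|a|,|b|)$, and {\it every non-zero rational number has absolute value $1$}. A $\Lambda$-vector space with a finite basis is given the maximum norm, and its subspaces are given the restricted norm. For a linear map $f$, let $\|f\|:=\sup_{v\neq0}|f(v)|/|v|$, with $\|0\|=0$. The norm of a matrix is the largest absolute value of its entries.

For an admissible $\pi$, let $C$ be the $\Lambda$-vector space with basis the irreducible critical points. We use only the parity of its Floer grading. There are linear maps:
\[
d,\,U:C\to C,\qquad D_1:C\to\Lambda,\qquad D_2:\Lambda\to C.
\]
The maps $d$, $D_1$ and $D_2$ count index $1$ trajectories between irreducibles, into $\Theta$, and out of $\Theta$, respectively. The map $U$ evaluates a multiple of the point class on the index $4$ moduli spaces between irreducibles. In each count, a solution $A$ has weight $\lambda^{\cE(A)}$.

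\begin{prop}[{\cite{Don02}, \cite[Section 2.1 and Theorem 4]{Fro02}}]\label{floer}
The map $d$ is odd, $U$ is even, $D_1$ vanishes on even chains, and $D_2(1)$ is even. Moreover:
\begin{equation}\label{rel}
d^2=0,\qquad D_1d=0,\qquad dD_2=0,\qquad dU-Ud=D_2D_1.
\end{equation}
\end{prop}

In particular, $dU=Ud$ on even chains. Hence $U$ takes odd boundaries to odd boundaries, and the following chains are even cycles:
\[
\beta_i:=U^iD_2(1),\qquad i\geq0.
\]

\subsection{Cobordism Maps and Their Norms}

Given $W:Y\to Y'$ with a metric that is a product near the boundary, form $W^+$ by attaching the cylinders $(-\infty,0]\times Y$ and $[0,\infty)\times Y'$. Let $\pi$ and $\pi'$ be $\epsilon$-admissible. Objects associated to $(Y',\pi')$ carry a prime. We consider equations on $W^+$ of the form:
\begin{equation}\label{asd}
F^+(A)+G(A)=0,\qquad\sup|G(A)|=O(\epsilon),
\end{equation}
which agree with \eqref{flow} on the two cylinders. On $W$, the term $G$ is made of cut-offs of $P_\pi$ and $P_{\pi'}$ in fixed collars, together with a generic holonomy perturbation of norm less than $\epsilon$. When $b_1(W)=b^+(W)=0$, counting solutions with the weights $\lambda^{\cE(A)}$ gives maps:
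\[
\varphi,\,\mu:C\to C',\qquad\Delta_1:C\to\Lambda,\qquad\Delta_2:\Lambda\to C'.
\]
Here $\varphi$ counts index $0$ solutions with irreducible limits, and $\Delta_1$, $\Delta_2$ count index $0$ solutions with one trivial limit. The map $\mu$ is obtained by cutting down index $3$ moduli spaces.

\begin{prop}[{\cite{Don87,Don02}, \cite[Section 3]{Fro02}}]\label{floer-cob}
Suppose $b_1(W)=b^+(W)=0$, and let $c$ be the order of $H_1(W;\Z)$. Then $\varphi$ is an even chain map, $\mu$ is odd, $\Delta_1$ vanishes on odd chains, and $\Delta_2(1)$ is odd. Moreover:
\begin{gather}
D_1'\varphi=cD_1+\Delta_1d,\qquad\varphi D_2+d'\Delta_2=cD_2',\label{rel-D}\\
U'\varphi-\varphi U=d'\mu+\mu d+\Delta_2D_1-D_2'\Delta_1.\label{rel-U}
\end{gather}
\end{prop}

\begin{remark}
The sources work over $\Q$. Each identity counts the ends of a $1$-manifold of solutions with fixed energy, so it persists with the weights $\lambda^{\cE}$. Our signs and normalizations are those of \cite{Dae20}.

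The case $H_1(W;\Z)=0$ is treated in \cite[Lemma 1, Theorem 6 and the proof of Theorem 7]{Fro02}, and only Theorem \ref{definite} requires more. In general, a reducible solution has trivial limits and index at least $-3$. It can thus occur in a limit of solutions between irreducibles only if their index is at least $1+3-3+3+1=5$. So torsion affects neither the chain map property nor \eqref{rel-U}. In \eqref{rel-D}, the factor $c$ is Donaldson's count \cite{Don87} of flat reducibles, in which the central ones have multiplicity $1$ and the others have multiplicity $2$. See also \cite[Section 2]{NST24} for the first identity. The second is the first one for $W$ viewed as a cobordism from $-Y'$ to $-Y$.
\end{remark}

The only estimate needed for Theorem \ref{main} is the usual energy identity, in the following form.

\begin{lemma}\label{energy-id}
For every solution $A$ of \eqref{asd} between critical points, there is an anti-self-dual form $\Phi(A)$ with:
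\[
\sup|F(A)-\Phi(A)|=O(\epsilon),\qquad\frac1{8\pi^2}\int_{W^+}|\Phi(A)|^2=\cE(A)+O(\epsilon).
\]
The same holds for \eqref{flow}. Consequently, all maps in Propositions \ref{floer} and \ref{floer-cob} have norm at most $M$, for a number $M\geq1$ with $\log M=O(\epsilon)$.
\end{lemma}

\begin{proof}
On the cylinder over $Y$, put $\Phi=F(A)+P_\pi(A(t))$, and do likewise over $Y'$. This form is anti-self-dual, so $|\Phi|^2=\tr(\Phi\wedge\Phi)$. In temporal gauge, $\tr(\Phi\wedge\Phi)-\tr(F\wedge F)=2\,dt\wedge\tr(\dot A\wedge P_\pi)$. By \eqref{dCS}, the integral of this form over $[s,t]\times Y$ is $8\pi^2(f_\pi(A(s))-f_\pi(A(t)))$, which is $O(\epsilon)$. On the compact part $W$, put $\Phi=F^-(A)$. There $|\Phi|^2-\tr(F\wedge F)=|G(A)|^2$. Adding the three contributions proves the identity. Equation \eqref{flow} is the case $W=[0,1]\times Y$.

It follows that $\cE(A)\geq-O(\epsilon)$. Every non-zero matrix entry of the maps is a rational multiple of $\lambda^{\cE(A)}$ for some solution $A$, which gives the last claim.
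\end{proof}

\section{Homology Cobordism Invariance}\label{invariance}

\subsection{$\Gamma_Y$ as an Operator Norm}

\begin{definition}
Fix an admissible $\pi$. For $k>0$, let:
\[
V_k:=\{\alpha\in C_\odd\mid d\alpha=0,\ D_1U^j\alpha=0\text{ for }0\leq j<k-1\},\qquad p_k(\alpha):=D_1U^{k-1}\alpha.
\]
For $k=-n\leq0$, let:
\[
V_k:=\Big\{(\alpha,a)\in C_\odd\oplus\Lambda^{n+1}\ \Big|\ d\alpha=\sum_{i=0}^na_i\beta_i\Big\},\qquad p_k(\alpha,a):=a.
\]
In both cases, $p_k$ is a linear map with domain $V_k$, and we set:
\[
\Gamma^\pi_Y(k):=-\log\|p_k\|.
\]
\end{definition}

We have $\|p_k\|\leq1$ for $k\leq0$ and $\|p_k\|\leq M^k$ for $k>0$. Thus $\Gamma_Y^\pi(k)\geq0$ in the first case and $\Gamma_Y^\pi(k)\geq-O(\epsilon)$ in the second. For $S^3$ we have $C=0$, so the value is $0$ for $k\leq0$ and $\infty$ for $k>0$.

\begin{lemma}\label{shift}
We have $\|p_k\|\leq M\|p_{k-1}\|$ for all $k$, and $\|p_k\|\leq\|U\|\,\|p_{k-1}\|$ for $k\geq2$.
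\end{lemma}

\begin{proof}
Since $dU\alpha=Ud\alpha+(D_1\alpha)\beta_0$, the following formulas define a map $\sigma:V_k\to V_{k-1}$:
\[
\begin{array}{ll}
\sigma(\alpha)=U\alpha&\quad k\geq2,\\[2pt]
\sigma(\alpha)=(U\alpha,D_1\alpha)&\quad k=1,\\[2pt]
\sigma(\alpha,a_0,\dots,a_n)=(U\alpha,D_1\alpha,a_0,\dots,a_n)&\quad k=-n\leq0.
\end{array}
\]
In each case $|p_kv|\leq|p_{k-1}\sigma v|$, and so $\|p_k\|\leq\|\sigma\|\,\|p_{k-1}\|$. Finally, $\|\sigma\|\leq M$, and $\|\sigma\|\leq\|U\|$ when $k\geq2$.
\end{proof}

The map $\sigma$ also shows that, for $n\geq0$:
\begin{equation}\label{top}
p_{-n}\neq0\iff\text{some element of $V_{-n}$ has $a_n\neq0$.}
\end{equation}
Indeed, if $a_m$ is the last non-zero coordinate of $a$, regard $(\alpha,a)$ as an element of $V_{-m}$ and apply $\sigma^{n-m}$.

We now check that these norms give Daemi's function. Written out in coordinates, his definition \cite[Section 3.1]{Dae20} concerns pairs of a chain $\alpha\in C$ and a formal series $z=\sum_{i\leq-k}a_ix^i$ over $\Lambda$ such that:\footnote{These are the two components of his equation $\check d(w)=i(z)$, and $|\cdot|=e^{-{\rm mdeg}}$ in his notation. His $w$ has a second component besides $\alpha$. It does not enter the equation, and setting it to zero does not increase the quantity being minimized.}
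\begin{equation}\label{pairs}
a_{-k}\neq0,\qquad d\alpha=\sum_{i\geq0}a_i\beta_i,\qquad a_{-j-1}=D_1U^j\alpha\quad(j\geq0).
\end{equation}
Put $|z|=|a_{-k}|$ if $k>0$, and $|z|=\max_{i\geq0}|a_i|$ if $k\leq0$. Let $I^\pi(k)$ be the infimum of $\log(|\alpha|/|z|)$ over these pairs, with $\inf\emptyset=\infty$. Then $\Gamma_Y(k)$ is the limit of $I^\pi(k)$, truncated below at $0$, as $\pi$ tends to $0$ through admissible perturbations.

Replacing $\alpha$ with its odd part preserves \eqref{pairs} and does not increase $|\alpha|$, so we may take $\alpha$ to be odd. For $k>0$, the pairs are then the elements of $V_k$ with $p_k(\alpha)\neq0$, and $I^\pi(k)=\Gamma_Y^\pi(k)$. For $k=-n\leq0$, they are the elements $v=(\alpha,a)$ of $V_k$ with $a_n\neq0$, and:
\[
\max\big(\log(|\alpha|/|z|),0\big)=\log(|v|/|p_kv|).
\]
If $p_k=0$, there are no such elements. Otherwise, by \eqref{top}, they form the complement of a proper subspace, which is dense in $V_k$. In either case $\max(I^\pi(k),0)=\Gamma^\pi_Y(k)$. The definition therefore reads:
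\begin{equation}\label{limit}
\Gamma_Y(k)=\lim_{\pi\to0}\Gamma_Y^\pi(k).
\end{equation}
The existence of this limit is part of the proof of Theorem \ref{main}.

\subsection{Properties of $\Gamma_Y$}

\begin{lemma}\label{cob}
Suppose $W:Y\to Y'$ satisfies $b_1(W)=b^+(W)=0$, and $\Gamma_Y^\pi(k)$ is finite. Then:
\[
\Gamma^{\pi'}_{Y'}(k)\leq
\begin{cases}
\Gamma^\pi_Y(k)+\log\|\varphi\|&k>0,\\
\max\big(\Gamma^\pi_Y(k)+\log\|\varphi\|,\,0\big)+(3n+1)\log M&k=-n\leq0.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $k>0$ and $\alpha\in V_k$. By \eqref{rel}, $U^j\alpha$ is an odd cycle for $j\leq k-1$. For $j<k-1$ it is killed by $D_1$, so \eqref{rel-U} shows that $U'\varphi U^j\alpha-\varphi U^{j+1}\alpha$ is a boundary. As $U'$ preserves odd boundaries, $(U')^j\varphi\alpha-\varphi U^j\alpha$ is a boundary for $j\leq k-1$, by induction. Applying $D_1'$ and using \eqref{rel-D}, we obtain:
\[
D_1'(U')^j\varphi\alpha=c\,D_1U^j\alpha,\qquad0\leq j\leq k-1.
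\]
Thus $\varphi(V_k)\subset V'_k$ and $p_k'\varphi=c\,p_k$. Since $|c|=1$, we get $\|p_k\|\leq\|p_k'\|\,\|\varphi\|$, as required.

Now let $k=-n\leq0$. Define odd chains $\gamma_i\in C'$ and scalars $c_i\in\Lambda$ by:
\[
\gamma_0=\Delta_2(1),\quad\gamma_{i+1}=U'\gamma_i+\mu\beta_i,\qquad
c_0=c,\quad c_{i+1}=D_1'\gamma_i+\Delta_1\beta_i.
\]
By \eqref{rel-D}, $\varphi\beta_0+d'\gamma_0=c_0\beta_0'$. Because $\beta_i$ is an even cycle, \eqref{rel} and \eqref{rel-U} give:
\[
\varphi\beta_{i+1}+d'\gamma_{i+1}=U'(\varphi\beta_i+d'\gamma_i)+c_{i+1}\beta_0'.
\]
Hence $\varphi\beta_i+d'\gamma_i=\sum_{j=0}^ic_{i-j}\beta'_j$ for all $i$. It follows that each $v=(\alpha,a)\in V_k$ determines an element $v'=(\alpha',a')\in V_k'$, where:
\[
\alpha'=\varphi\alpha+\sum_{i=0}^na_i\gamma_i,\qquad a_j'=\sum_{i=j}^nc_{i-j}a_i.
\]
By induction, $|\beta_i|$, $|\gamma_i|$ and $|c_i|$ are at most $M^{i+1}$. In particular, the triangular map $a\mapsto a'$ has $|c_0|=1$ and $|c_i|\leq M^{2i}$. Solving for $a_n,a_{n-1},\dots$ in turn gives $|a_j|\leq M^{2(n-j)}|a'|$. Therefore:
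\[
|a|\leq M^{2n}|a'|,\qquad|\alpha'|\leq\max(\|\varphi\|\,|v|,\,M^{n+1}|a|).
\]
If $a\neq0$, then $a'\neq0$, and these two inequalities yield:
\[
\frac{|v'|}{|a'|}\leq M^{3n+1}\max\Big(\|\varphi\|\frac{|v|}{|a|},\,1\Big).
\]
Take logarithms, and then the infimum over all $v$ with $a\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $b_1(W)=b^+(W)=0$. For all $\epsilon$-admissible $\pi$ and $\pi'$, Lemmas \ref{energy-id} and \ref{cob} give:
\begin{equation}\label{cauchy}
\Gamma^{\pi'}_{Y'}(k)\leq\Gamma^\pi_Y(k)+O(\epsilon).
\end{equation}
Take $W=[0,1]\times Y$, and apply this also with $\pi$ and $\pi'$ interchanged. Either $\Gamma^\pi_Y(k)=\infty$ for all small $\pi$, or these numbers are all finite and satisfy the Cauchy criterion as $\pi\to0$. So the limit \eqref{limit} exists in $[0,\infty]$.

For general $W$, \eqref{cauchy} now gives $\Gamma_{Y'}\leq\Gamma_Y$. Reversing the orientation of a homology cobordism from $Y$ to $Y'$ produces one from $Y'$ to $Y$, so equality holds in that case. This proves (ii). It also proves independence of the metric, since the metrics on $Y$ and $Y'$ were arbitrary. Finally, Lemma \ref{shift} says that $\Gamma_Y^\pi(k-1)\leq\Gamma^\pi_Y(k)+O(\epsilon)$, which gives (i).
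\end{proof}

\begin{proof}[Proof of Theorem \ref{h-thm}]
Fix a small admissible $\pi$. By the previous proof, $\Gamma_Y(k)$ is finite exactly when $p_k\neq0$. Let $\delta_j$ be the functional induced by $D_1U^j$ on the odd homology of $C$. Let $\ell_1$ be the dimension of the span of the $\delta_j$, and $\ell_2$ that of the span of the homology classes $[\beta_j]$.

These dimensions agree with their counterparts over $\Q$. To see this, let $r_\alpha$ be the value of $\cE-\frac18\ind$ on paths from a generator $\alpha$ to $\Theta$. In the basis $\lambda^{-r_\alpha}\alpha$, the maps $d$, $D_1$ are $\lambda^{1/8}$ times their rational versions, and $U$, $D_2$ are $\lambda^{1/2}$ times theirs. Fr{\o}yshov's reduced group $\widehat{HF}$ is the common kernel of the $\delta_j$ modulo the span of the $[\beta_j]$, and by definition $2h(Y)=\chi(HF)-\chi(\widehat{HF})$ \cite{Fro02}. His cohomological grading has the opposite parity to ours, so $2h(Y)=\ell_1-\ell_2$.

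For $k>0$, we have $p_k\neq0$ exactly when $\delta_{k-1}$ is not in the span of the earlier $\delta_j$. For $n\geq0$, \eqref{top} shows that $p_{-n}=0$ exactly when $[\beta_n]$ is not in the span of the earlier $[\beta_j]$. Thus $p_k\neq0$ for precisely $\ell_1$ positive integers, and $p_k=0$ for precisely $\ell_2$ non-positive integers. By Lemma \ref{shift}, $p_k\neq0$ implies $p_{k-1}\neq0$. Hence $p_k\neq0$ if and only if $k\leq\ell_1-\ell_2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{values}]
Give the scalar $\lambda^r$ the weight $r\in\R/\Z$, and give $\lambda^r\alpha$ the weight $r+\CS(\alpha)$ for each generator $\alpha$. By \eqref{E-CS}, the maps $d$, $U$, $D_1$ and $D_2$ preserve weights. So the weight components of an element of $V_k$ lie in $V_k$. The norm of any vector is the largest norm of its components, and hence $\|p_k\|$ can be computed on vectors $v$ of a single weight. For such a vector with $p_kv\neq0$, the number $\log(|v|/|p_kv|)$ is either $0$ or congruent to $\CS(\alpha)$ for a generator $\alpha$. These possible values form a closed discrete set, which therefore contains $\Gamma_Y^\pi(k)$ whenever it is finite. Now let $\pi\to0$ and use \eqref{crit}.
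\end{proof}

\section{Instantons and Lower Bounds for Energy}\label{energy}

It remains to bound the norms of $D_1$, $U$ and $\varphi$ as the perturbations tend to zero. In this section, an {\it instanton} is an unperturbed anti-self-dual $\SU(2)$-connection of finite energy on a cylinder or on $W^+$. It has a flat limit on each end (\cite{MMR94}, \cite[Theorem 4.18]{Don02}).

\begin{definition}[\cite{Dae20}]\label{constants}
Each of the following constants is the infimum of the total energies of the indicated configurations.
\begin{itemize}
\item For $\tau(Y)$: an instanton on $\R\times Y$ from an irreducible flat connection to $\Theta$.
\item For $\tau'(Y)$, where $Y$ is $\SU(2)$-non-degenerate: a finite sequence of instantons on $\R\times Y$ with matching limits, whose concatenation joins two irreducibles and has index $4-8m$ for an integer $m\geq0$.
\item For $\eta(W)$: an instanton on $W^+$, completed as follows. If its incoming limit is $\Theta$, add an instanton on $\R\times Y$ from an irreducible to $\Theta$. If its outgoing limit is $\Theta$, add an instanton on $\R\times Y'$ from $\Theta$ to an irreducible.
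\end{itemize}
\end{definition}

By \eqref{E-CS}, these energies lie in closed discrete subsets of $[0,\infty)$, so each finite infimum is attained. An instanton of energy zero is flat, and on a cylinder it is a constant path. Consequently $\tau(Y)>0$ and $\tau'(Y)>0$. Likewise, $\eta(W)=0$ only if $W$ carries a flat connection which is irreducible on both ends.

We use Uhlenbeck's compactness theorem in the following form. See \cite{Uhl82} and \cite[Section 4.4]{DK90}, and \cite{Kro05} for its use with holonomy perturbations.

\begin{prop}\label{uhl}
Let $A_\nu$ be $\SU(2)$-connections on open sets exhausting a Riemannian $4$-manifold $X$. Suppose $\sup|F^+(A_\nu)|\to0$, and there is a constant $E_0$ with $\limsup\int_\Omega|F(A_\nu)|^2\leq E_0$ for every precompact open set $\Omega$. Then there are a finite set $S$, empty if $E_0=0$, and an anti-self-dual connection $A$ on $X$, such that a subsequence converges to $A$ modulo gauge in $C^0_{\rm loc}(X\setminus S)$. Along this subsequence, $\int_\Omega|F(A)|^2\leq\liminf\int_\Omega|F(A_\nu)|^2$ for every such $\Omega$.
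\end{prop}

\begin{lemma}\label{chain}
Let $A_\nu$ solve equations of the form \eqref{asd} with $\epsilon=\epsilon_\nu\to0$. Suppose $\cE(A_\nu)\to E<\infty$, and the incoming and outgoing limits of $A_\nu$ converge to flat connections $\alpha$ and $\alpha'$. Then there are instantons $A^1,\dots,A^r$ and components $R_0,\dots,R_r$ of $\cR(Y)$ or $\cR(Y')$ such that:
\begin{itemize}
\item[(i)] one $A^i$ is defined on $W^+$, the earlier ones on $\R\times Y$, and the later ones on $\R\times Y'$;
\item[(ii)] $A^i$ runs from a point of $R_{i-1}$ to a point of $R_i$, with $\alpha\in R_0$ and $\alpha'\in R_r$;
\item[(iii)] $\cE(A^1)+\dots+\cE(A^r)\leq E$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $g$ based loops generating $\pi_1(Y)$. Holonomy along them assigns to any connection $B$ on $Y$ a point $\hol(B)$ of $\SU(2)^g$ modulo conjugation. This map is gauge invariant and $C^0$-continuous, and it embeds $\cR(Y)$. Choose open neighborhoods $N_R$ of the components $R$ of $\cR(Y)$ with disjoint closures. Say that $B$ is {\it near $R$} if $\hol(B)\in N_R$. Do the same for $Y'$.

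\medskip
{\bf Step 1:} {\it There is $\kappa>0$ with the following property. If a connection $A$ on $(-1,2)\times Y$ has $\|F(A)\|_{L^2}\leq2\kappa$ and $\sup|F^+(A)|\leq\kappa$, then all slices $A(t)$ with $t\in[0,1]$ are near a single component. The same holds for $Y'$.}

By Proposition \ref{uhl} with $E_0=0$, any sequence of such connections with $\kappa\to0$ has a subsequence converging in $C^0$ on $[0,1]\times Y$, modulo gauge, to a flat connection. So for small $\kappa$ the path $\hol(A(t))$ lies in $\bigcup N_R$. Being connected, it lies in one $N_R$.

\medskip
{\bf Step 2:} {\it Choice of the components.}

Extend the cylinder coordinate to a function $t:W^+\to\R$ vanishing on $W$. Call an integer $m$ {\it marked} for $A_\nu$ if $m\in\{-1,0\}$, or if the $L^2$ norm of $\Phi(A_\nu)$ over $\{m-1<t<m+2\}$ exceeds $\kappa$. By Lemma \ref{energy-id}, the number of marked integers is bounded. The same lemma shows that, for large $\nu$, Step 1 applies to $[m,m+1]$ whenever $m$ is unmarked.

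Pass to a subsequence for which the number of marked integers is constant, and each difference between consecutive ones is either constant or tends to infinity. The marked integers then form $r$ clusters of fixed diameters, whose mutual distances tend to infinity. By Step 1, all slices before the first cluster are near a single component $R_0$. Similarly, those between clusters $i$ and $i+1$ are near a component $R_i$, and those after the last cluster are near a component $R_r$. (We omit the slices in $[m,m+1]$ for marked $m$.) After passing to a further subsequence, these components do not depend on $\nu$.

\medskip
{\bf Step 3:} {\it Passing to the limit.}

For the cluster containing $0$, apply Proposition \ref{uhl} to $A_\nu$ on $W^+$. For each other cluster, apply it on the appropriate cylinder after translating the first integer of the cluster to $0$. The hypotheses hold by Lemma \ref{energy-id}. We obtain limits $A^1,\dots,A^r$ satisfying (i).

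For fixed $L$, the regions where $t$ is within $L$ of a cluster have bounded volume, and are disjoint for large $\nu$. By Lemma \ref{energy-id}, the integral of $|F(A_\nu)|^2$ over their union is at most $8\pi^2E+o(1)$. Letting $\nu\to\infty$ and then $L\to\infty$ proves (iii).

For large $t$, the slice $A^i(t)$ misses the finite set $S$, so it is a $C^0$ limit of slices near $R_i$. The outgoing flat limit of $A^i$ thus has holonomy in the closure of $N_{R_i}$, and hence belongs to $R_i$. In the same way, the incoming limit belongs to $R_{i-1}$. Finally, $\hol(\alpha)$ and $\hol(\alpha')$ lie in the closures of $N_{R_0}$ and $N_{R_r}$, because the holonomies of the limits of each $A_\nu$ do. This proves (ii).
\end{proof}

\begin{prop}\label{norms}
Along any sequence of $\epsilon_\nu$-admissible perturbations with $\epsilon_\nu\to0$, we have:
\[
\limsup\|D_1\|\leq e^{-\tau(Y)},\qquad\limsup\|\varphi\|\leq e^{-\eta(W)}.
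\]
If $Y$ is $\SU(2)$-non-degenerate, and the perturbations vanish near the flat connections and have no other critical points, then also $\limsup\|U\|\leq e^{-\tau'(Y)}$.
\end{prop}

\begin{proof}
Suppose one of these upper limits is $e^{-E}>0$. Along a subsequence, the largest matrix entries come from solutions $A_\nu$ with $\cE(A_\nu)\to E$. By \eqref{crit}, we may assume that their limits converge, and that irreducible limits converge to irreducibles. Apply Lemma \ref{chain}, with $W=[0,1]\times Y$ in the cases of $D_1$ and $U$.

For $D_1$, we have $R_0\neq\{\Theta\}$ and $R_r=\{\Theta\}$. Some $A^i$ therefore runs from an irreducible to $\Theta$, and $E\geq\tau(Y)$.

For $\varphi$, neither $R_0$ nor $R_r$ is $\{\Theta\}$. If the instanton on $W^+$ has incoming limit $\Theta$, then an earlier $A^i$ runs from an irreducible to $\Theta$. If it has outgoing limit $\Theta$, then a later $A^i$ runs from $\Theta$ to an irreducible. Hence $E\geq\eta(W)$.

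For $U$, the set $\cR(Y)$ is finite. So the $A_\nu$ eventually represent one path of index $4$, whose energy is $E$. Each $R_i$ is a point, so the $A^i$ concatenate to a path with the same endpoints. Its energy is $E-m$ for an integer $m\geq0$, and its index is therefore $4-8m$. Hence $E\geq\tau'(Y)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{gaps} and \ref{definite}]
The claims about positivity of the constants were verified after Definition \ref{constants}. We have $\|p_1\|\leq\|D_1\|$ by definition, and $\|p_{k+1}\|\leq\|U\|\,\|p_k\|$ for $k>0$ by Lemma \ref{shift}. Pass to the limit along perturbations as in Proposition \ref{norms}. Together with Theorem \ref{main}(i), this gives Theorem \ref{gaps}.

In Theorem \ref{definite}, there is nothing to prove if $\Gamma_Y(k)=\infty$. Otherwise, pass to the limit in Lemma \ref{cob}, using $\log M\to0$ and $\limsup\log\|\varphi\|\leq-\eta(W)$.
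\end{proof}

\begin{proof}[Proof of Corollary \ref{pi1}]
If $\Gamma_Y=\Gamma_{Y'}$ has a finite positive value, then Theorem \ref{definite} forces $\eta(W)=0$ and provides a representation that is irreducible on both ends. Otherwise, Theorems \ref{gaps} and \ref{h-thm}, together with $\Gamma_Y\neq\Gamma_{S^3}$, imply that $h(Y)<0$. Since $h$ is a homomorphism \cite{Fro02}, we get $h(-Y)>0$, and so $0<\Gamma_{-Y}(1)<\infty$. The first argument then applies to $W$ viewed as a cobordism from $-Y'$ to $-Y$.
\end{proof}

\end{document}
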